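\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ttt}{\otimes}
\newcommand{\tta}{\otimes_A}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\de}{\delta}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\brho}{\bar\rho}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\rA}{{\Rep A}}
\newcommand{\ro}{{\Rep^0 A}}
\newcommand{\D}{(\rA)^G}
\newcommand{\Do}{(\ro)^G}

\begin{document}
\title{Orbifold models and Dedekind's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
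This paper gives a short proof of the main theorem of Kirillov's paper
\cite{K2}. Let a finite group $G$ act faithfully on a rigid commutative
algebra $A$ in a braided tensor category $\C$, with $A^G=\one$. The
theorem identifies $\C$, together with its braiding, with the category of
$G$-equivariant $A$-modules. In conformal field theory, this recovers the
modules over an orbifold from the twisted modules over the original
chiral algebra.

Several proofs are known. The one in \cite{K2} rests on the identification
of $A$ with the algebra of functions on $G$, obtained in \cite{K1} by
Tannakian methods, and on a classification of simple equivariant modules;
its braided part assumes that $\C$ is modular. The treatments of M\"uger
\cite{Mu} and of Drinfeld, Gelaki, Nikshych and Ostrik
\cite[Section 4]{DGNO} start from a subcategory $\Rep G\subset\C$, so they
apply to $A$ once that identification has been made. Closest to the
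present paper is the work of McRae \cite{Mc}, which needs neither
semisimplicity nor rigidity of $\C$. He writes down the projections onto
the twisted sectors, establishes their properties by calculations with
braid diagrams, verifies the axioms of a $G$-crossed braided category, and
then shows that induction is a braided equivalence. Recent extensions of
the theory can be found in \cite{GRW} and \cite{DNRX}.

Here the whole theorem is deduced from one lemma: a morphism from
$V\ttt A$ to an $A$-module has a unique expansion in the automorphisms
$\pi_g$, $g\in G$, of $A$. The lemma follows in a few lines from the
self-duality of $A$. Uniqueness of the expansion gives the equivalence of
tensor categories. Next, the braiding and its inverse define two right
actions of $A$ on each module, and we expand one in terms of the other.
The module axioms then say that the coefficients are the projections onto
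the twisted sectors, and the expansion itself says that the equivalence is
braided. So we need no reconstruction theorem, no dimensions, no
description of simple objects and no modularity. We also never calculate
with a formula for the projections, or check a hexagon axiom.

The method comes from classical Galois theory, and two of the identities we
use are also in \cite{Mc}; see Remarks~\ref{r:galois} and \ref{r:proj} for
details. The only results we quote are the basic facts on modules over a
commutative algebra listed in Section~\ref{s:formulation}, none of which
involves a group.

\section{Formulation of the problem}\label{s:formulation}
The assumptions are those of \cite{K2}, with the terminology of \cite{KO}.
\begin{itemize}
\item The category $\C$ is a braided tensor category over $\Cset$, with
  braiding $R$. It is semisimple, rigid and balanced, with simple unit and
  finite-dimensional spaces of morphisms. We suppress the associativity
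  and unit isomorphisms.
\item The algebra $(A,\mu,\iota)$ in $\C$ is associative, commutative and
  rigid, with trivial twist. By \cite[Definitions 1.1 and 1.11]{KO}, this
  includes two conditions that we will use: $\Hom(\one,A)=\Cset\iota$, and
  the pairing $\eps\mu\colon A\ttt A\to\one$ is non-degenerate. Here
  $\eps\colon A\to\one$ is the unique morphism with $\eps\iota=\id$.
\item The finite group $G$ acts on $A$ by pairwise distinct algebra
  automorphisms $\pi_g$, and $A^G=\one$.
\end{itemize}
The invariants of an action of $G$ on an object are the image of the
averaging projector. Thus $A^G=\one$ means that
\begin{equation}\label{e:average}
\frac1{|G|}\sum_g\pi_g=\iota\eps .
\end{equation}

Let $\rA$ be the category of left $A$-modules $(X,\mu_X)$ in $\C$. For
such a module, define two morphisms $X\ttt A\to X$ by
$$
\rho_X=\mu_XR_{X,A},\qquad \brho_X=\mu_XR_{A,X}^{-1}.
$$
Each of them makes $X$ an $A$-bimodule. Indeed, $\rho_X(\id\ttt\iota)=\id$,
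and since $\mu R_{A,A}=\mu$,
\begin{align*}
\rho_X(\mu_X\ttt\id)
  &=\mu_X(\mu\ttt\id)R_{A\ttt X,A}=\mu_X(\id\ttt\rho_X),\\
\rho_X(\rho_X\ttt\id)
  &=\mu_X(\mu\ttt\id)R_{X,A\ttt A}=\rho_X(\id\ttt\mu),
\end{align*}
where the second line uses the first. For $\brho_X$, use the reverse
braiding. By naturality of $R$, morphisms in $\rA$ commute with both right
actions. Note that $\rho_A=\brho_A=\mu$. More generally, on the free module
$F(V)=A\ttt V$,
\begin{equation}\label{e:free}
\rho_{F(V)}=(\mu\ttt\id)(\id\ttt R_{V,A}),\qquad
\brho_{F(V)}=(\mu\ttt\id)(\id\ttt R_{A,V}^{-1}).
\end{equation}

\begin{definition}
A module $X$ is \emph{$g$-twisted} if
$\mu_XR_{X,A}R_{A,X}=\mu_X(\pi_g^{-1}\ttt\id)$. Composing on the right with
$(\pi_g\ttt\id)R_{A,X}^{-1}$, we can write this as
\begin{equation}\label{e:twisted}
\brho_X=\rho_X(\id\ttt\pi_g).
\end{equation}
Such modules form a full subcategory $\Rep_gA$, and we put $\ro=\Rep_1A$.
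\end{definition}

We use the following standard facts; see \cite{Pa} and
\cite[Theorems 1.5, 1.6, 1.10]{KO}. The category $\rA$ is monoidal, with
unit $A$ and with $X\tta Y$ the cokernel of
$\brho_X\ttt\id-\id\ttt\mu_Y\colon X\ttt A\ttt Y\to X\ttt Y$. The
subcategory $\ro$ is closed under $\tta$, and $R$ descends to a braiding on
it. Finally, $F\colon\C\to\rA$ is a tensor functor, the isomorphism
$F(V)\tta F(W)\simeq F(V\ttt W)$ being induced by
\begin{equation}\label{e:q}
q_{V,W}=\brho_{F(V)}\ttt\id_W\colon A\ttt V\ttt A\ttt W\to A\ttt V\ttt W.
\end{equation}

\begin{definition}
An object of $\D$ is a module $X\in\rA$ with an action $\ph_X$ of $G$ by
$\C$-automorphisms such that
$\ph_X(g)\mu_X=\mu_X(\pi_g\ttt\ph_X(g))$. Morphisms commute with both $A$
and $G$. The tensor product is $X\tta Y$ with the diagonal action. The
objects with $X\in\ro$ form the full subcategory $\Do$.
\end{definition}

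We regard $F$ as a functor $\C\to\D$, with $g$ acting on $A\ttt V$ by
$\pi_g\ttt\id$. In the other direction we have the functor $\Phi(X)=X^G$.

\begin{definition}
The full subcategory $\C_1\subset\C$ consists of the objects that admit a
$\C$-embedding into some $X\in\ro$.
\end{definition}

By semisimplicity, these are the direct sums of simple objects that occur
in modules from $\ro$, which is the definition in \cite{K2}.

We can now state the theorem. Part (3) is the main theorem of \cite{K2}.
Parts (1) and (2) provide the braiding to which it refers, and are proved
there for modular~$\C$.

\begin{theorem}\label{t:main}\leavevmode
\begin{enumerate}
\item $\rA=\bigoplus_{g\in G}\Rep_gA$.
\item Let $\de_g$ be the projection of a module onto its $g$-twisted part.
  Then the morphisms
  \begin{equation}\label{e:sigma}
  \sigma_{X,Y}=R_{X,Y}\sum_g\de_g\ttt\ph_Y(g)\colon X\ttt Y\to Y\ttt X
  \end{equation}
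  descend to a braiding on $\D$. On $\Do$, it is the braiding induced
  by~$R$.
\item The functors $F$ and $\Phi$ give mutually inverse equivalences of
  braided tensor categories
  $$
  \C\simeq\D,\qquad \C_1\simeq\Do .
  $$
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{s:expansion}--\ref{s:twisted}.

\section{Model example}\label{s:model}
This section serves only as a guide to the formulas that follow. Let $L/K$
be a finite Galois extension of fields with group $G$, let $V$ be a vector
space over $K$, and let $X$ be a vector space over $L$. By Dedekind's lemma
and the equality $[L:K]=|G|$, every $K$-linear map
$f\colon V\ttt_KL\to X$ can be written uniquely as
$$
f(v\ttt a)=\sum_g f_g(v)\,g(a).
$$

Suppose that $G$ acts semilinearly on $X$ and $X^G=0$. Then
$0=\sum_g g(xa)=\sum_g g(x)g(a)$ for all $x$ and $a$. The coefficient at
$g=1$ gives $X=0$. This is the main step in Galois descent.

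Suppose instead that $X$ has a second $K$-bilinear action $x*a$ of $L$,
commuting with the first. Write $x*a=\sum_g\de_g(x)g(a)$. Comparing the
coefficients of $g(b)$ in $(x*a)*b=x*(ab)$ gives
$\de_g(x*a)=\de_g(x)g(a)$. In this way $X$ splits into pieces on which the
two actions differ by an element of $G$. These pieces are the analogs of
the twisted sectors.

\section{The expansion lemma}\label{s:expansion}
For $X\in\rA$ and $\C$-morphisms $x\colon V\to X$, $a\colon U\to A$, put
$$
x\cdot a=\rho_X(x\ttt a)\colon V\ttt U\to X.
$$
For $X=A$ this reads $a\cdot b=\mu(a\ttt b)$. Since $\rho_X$ is a right
action, $(x\cdot a)\cdot b=x\cdot(a\cdot b)$ and $x\cdot\iota=x$.

\begin{lemma}\label{l:expansion}
Let $V\in\C$ and $X\in\rA$. Every $\C$-morphism $f\colon V\ttt A\to X$ can
be written in exactly one way as
$$
f=\sum_g f_g\cdot\pi_g,\qquad f_g\in\Hom_\C(V,X).
$$
\end{lemma}

\begin{proof}
Let $e=|G|\,\eps\mu$. By \eqref{e:average},
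$\sum_g\pi_g\cdot\pi_g=\sum_g\pi_g\mu=\iota e$. Non-degeneracy of $e$ means
that there is $i\colon\one\to A\ttt A$ with
\begin{equation}\label{e:zigzag}
(\id\ttt e)(i\ttt\id)=\id_A=(e\ttt\id)(\id\ttt i).
\end{equation}

\emph{Existence.} Put $c_g(f)=(f\cdot\pi_g)(\id_V\ttt i)$. Then
\begin{equation}\label{e:exist}
\begin{aligned}
\sum_g c_g(f)\cdot\pi_g
 &=\sum_g(f\cdot\pi_g\cdot\pi_g)(\id_V\ttt i\ttt\id_A)\\
 &=(f\ttt e)(\id_V\ttt i\ttt\id_A)=f.
\end{aligned}
\end{equation}

\emph{Uniqueness.} We have the following equality of morphisms
$A\to A\ttt A$:
\begin{equation}\label{e:frob}
(\mu\ttt\id)(\id\ttt i)=(\id\ttt\mu)(i\ttt\id).
\end{equation}
Indeed, by \eqref{e:zigzag} both sides equal
$(\id\ttt e'\ttt\id)(i\ttt\id\ttt i)$, where
$e'=e(\id\ttt\mu)=e(\mu\ttt\id)$.

Since $\Hom(\one,A)=\Cset\iota$, there are scalars $t_{h,g}$ with
$(\pi_h\cdot\pi_g)\,i=t_{h,g}\,\iota$. Applying $\pi_h\cdot\pi_g$ to both
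sides of \eqref{e:frob} gives
$$
t_{h,g}\,\pi_h=(\pi_h\cdot\pi_h\cdot\pi_g)(\id\ttt i)
 =(\pi_h\cdot\pi_g\cdot\pi_g)(i\ttt\id)=t_{h,g}\,\pi_g .
$$
The action is faithful, so $t_{h,g}=0$ for $h\ne g$. Now \eqref{e:exist}
for $V=\one$, $X=A$, $f=\pi_h$ says that $t_{h,h}\pi_h=\pi_h$, so
$t_{h,h}=1$. Hence, if $f=\sum_hf_h\cdot\pi_h$ is any expansion, then
$c_g(f)=\sum_ht_{h,g}f_h=f_g$.
\end{proof}

\begin{remark}\label{r:galois}
The morphism $i$ plays the role of the Galois coordinates of Chase,
Harrison and Rosenberg, and the lemma is a categorical form of part of
\cite[Theorem 1.3]{CHR}. The descent argument of the next section is
likewise the classical one. Identity \eqref{e:frob} is standard for
Frobenius algebras. In the orbifold setting, this identity and the values
of the traces $t_{1,g}$ appear in \cite[Section 3]{Mc}. For modular $\C$,
linear independence of the $\pi_g$ over $\Cset$ is also proved in
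\cite{DNRX}.
\end{remark}

\section{Untwisted sector}\label{s:untwisted}
We first prove both equivalences without regard to the braiding. Kernels
and cokernels in $\D$ are computed in $\C$. The functor $\Phi$ is a direct
summand of the forgetful functor $\D\to\C$, so it is exact.

\begin{lemma}\label{l:zero}
If $X\in\D$ and $X^G=0$, then $X=0$.
\end{lemma}

\begin{proof}
By naturality of $R$, we have $\ph_X(g)\rho_X=\ph_X(g)\cdot\pi_g$. Since
$\sum_g\ph_X(g)=0$, this gives $\sum_g\ph_X(g)\cdot\pi_g=0$. By
Lemma~\ref{l:expansion} all the coefficients vanish, including
$\ph_X(1)=\id_X$.
\end{proof}

\begin{theorem}\label{t:tensor}
The functors $F$ and $\Phi$ are mutually inverse equivalences of tensor
categories $\C\simeq\D$. They restrict to equivalences $\C_1\simeq\Do$.
\end{theorem}

\begin{proof}
By \eqref{e:average}, the averaging projector on $F(V)$ is
$\iota\eps\ttt\id_V$. Hence $\eta_V=\iota\ttt\id_V$ is a natural
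isomorphism $V\to F(V)^G$.

For $X\in\D$, restriction of $\mu_X$ gives a natural morphism
$m_X\colon F(X^G)\to X$ in $\D$. By the unit axiom,
$\Phi(m_X)\,\eta_{X^G}=\id$, so $\Phi(m_X)$ is invertible. Since $\Phi$ is
exact, the kernel and cokernel of $m_X$ have zero invariants. They vanish
by Lemma~\ref{l:zero}, so $m_X$ is an isomorphism.

The morphisms $q_{V,W}$ commute with $G$, because each $\pi_g$ preserves
$\mu$. So $F\colon\C\to\D$ is a tensor equivalence with inverse $\Phi$.
Since $q_{V,W}(\eta_V\ttt\eta_W)=\eta_{V\ttt W}$, the resulting tensor
structure on $\Phi$ is the canonical morphism $X^G\ttt Y^G\to(X\tta Y)^G$,
which is the one used in \cite{K2}.

It remains to show that $V\in\C_1$ if and only if $F(V)\in\ro$. If
$F(V)\in\ro$, then $\eta_V$ provides the required embedding. Conversely,
let $j\colon V\to X$ be a $\C$-embedding with $X\in\ro$. As in \cite{K2},
consider $\bigoplus_gX^g$, where $X^g$ is $X$ with the action
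$\mu_X(\pi_g\ttt\id)$. This module lies in $\ro$ by naturality of $R$. Let
$N$ be the kernel of the morphism of $A$-modules
$$
\bigl(\mu_X(\pi_g\ttt j)\bigr)_{g\in G}\colon F(V)\to\bigoplus_gX^g .
$$
The action of $G$ on $F(V)$ permutes the components of this morphism, so
$N$ is $G$-stable. On $F(V)^G\simeq V$ each component restricts to the
embedding $j$, so $N^G=0$. By Lemma~\ref{l:zero}, $N=0$. Thus $F(V)$ is a
submodule of a module in $\ro$, and so lies in $\ro$.
\end{proof}

\section{Twisted sector}\label{s:twisted}
For $X\in\rA$, we define $\de_g\colon X\to X$ to be the coefficients in
the expansion of the second right action:
\begin{equation}\label{e:delta}
\brho_X=\sum_g\de_g\cdot\pi_g=\rho_X\sum_g\de_g\ttt\pi_g .
\end{equation}

\begin{theorem}\label{t:grading}
We have $\rA=\bigoplus_g\Rep_gA$, and $\de_g$ is the projection onto the
$g$-twisted part.
\end{theorem}

\begin{proof}
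We substitute \eqref{e:delta} into the three axioms which say that
$(X,\mu_X,\brho_X)$ is a bimodule, and compare coefficients by
Lemma~\ref{l:expansion}.

The unit axiom $\brho_X(\id\ttt\iota)=\id$ becomes $\sum_g\de_g=\id$.

Since $\rho_X$ commutes with the left action, the axiom
$\brho_X(\mu_X\ttt\id)=\mu_X(\id\ttt\brho_X)$ becomes
$$
\sum_g(\de_g\mu_X)\cdot\pi_g
 =\sum_g\bigl(\mu_X(\id\ttt\de_g)\bigr)\cdot\pi_g .
$$
Hence each $\de_g$ is a morphism of $A$-modules.

The axiom $\brho_X(\brho_X\ttt\id)=\brho_X(\id\ttt\mu)$ becomes
$$
\sum_g(\de_g\brho_X)\cdot\pi_g=\sum_g(\de_g\cdot\pi_g)\cdot\pi_g .
$$
Hence $\de_g\brho_X=\de_g\cdot\pi_g$. As $\de_g$ is a morphism of
$A$-modules, this can be written as
\begin{equation}\label{e:image}
\brho_X(\de_g\ttt\id)=\de_g\cdot\pi_g .
\end{equation}
The left side is $\sum_h(\de_h\de_g)\cdot\pi_h$, so $\de_g^2=\de_g$ and
$\de_h\de_g=0$ for $h\ne g$. Thus $X$ is the direct sum of the images of
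the $\de_g$, and \eqref{e:image} is condition \eqref{e:twisted} for the
image of $\de_g$.

Finally, let $u\colon X\to Y$ be a morphism in $\rA$. The identity
$u\brho_X=\brho_Y(u\ttt\id)$ becomes
$\sum_g(u\de_g)\cdot\pi_g=\sum_g(\de_gu)\cdot\pi_g$, so $u\de_g=\de_gu$. On
a $g$-twisted module, \eqref{e:twisted} gives $\de_g=\id$ and $\de_h=0$ for
$h\ne g$. So there are no non-zero morphisms between different sectors.
\end{proof}

By Theorem~\ref{t:tensor}, there is a unique braiding $b$ on $\D$ for which
$F$ is a braided functor. We only have to identify it.

\begin{theorem}\label{t:braiding}
For all $X,Y\in\D$, the morphism $\sigma_{X,Y}$ of \eqref{e:sigma} descends
to $b_{X,Y}\colon X\tta Y\to Y\tta X$.
\end{theorem}

\begin{proof}
Both $\sigma$ and $b$ are natural in $X,Y\in\D$. By Theorem~\ref{t:tensor},
we may therefore take $X=F(V)$ and $Y=F(W)$. The claim then reads
\begin{equation}\label{e:braided}
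q_{W,V}\,\sigma_{X,Y}=F(R_{V,W})\,q_{V,W}.
\end{equation}
In $\C$ we have
$$
R_{X,Y}=(\id\ttt R_{A,W}\ttt\id)(R_{A,A}\ttt R_{V,W})
        (\id\ttt R_{V,A}\ttt\id).
$$
By \eqref{e:free} and \eqref{e:q}, the leftmost factor cancels against the
inverse braiding in $q_{W,V}$. Since $\mu R_{A,A}=\mu$, we get
$$
q_{W,V}R_{X,Y}=(\mu\ttt R_{V,W})(\id\ttt R_{V,A}\ttt\id)
              =F(R_{V,W})(\rho_X\ttt\id_W).
$$
Now compose on the right with
$\sum_g\de_g\ttt\ph_Y(g)=\sum_g\de_g\ttt\pi_g\ttt\id_W$. This turns
$R_{X,Y}$ into $\sigma_{X,Y}$. By \eqref{e:delta}, it turns
$\rho_X\ttt\id_W$ into $\brho_X\ttt\id_W=q_{V,W}$. This proves
\eqref{e:braided}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part (1) is Theorem~\ref{t:grading}. By Theorem~\ref{t:braiding}, $\sigma$
descends to the braiding $b$. For $X\in\ro$ only the term $g=1$ in
\eqref{e:sigma} survives, so $\sigma_{X,Y}=R_{X,Y}$. This gives (2). Part
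(3) follows from Theorem~\ref{t:tensor} and the definition of $b$.
\end{proof}

\begin{remark}\label{r:proj}
The proof of Lemma~\ref{l:expansion} gives the formula
$\de_g=(\brho_X\cdot\pi_g)(\id\ttt i)$. It is a form of McRae's formula
\cite[Section 3]{Mc}, which extends the projection onto $\ro$ in \cite{KO}.
The saving in Theorem~\ref{t:grading} comes from using \eqref{e:delta} in
its place. Twisted modules are described through two right actions, as in
\eqref{e:twisted}, also in \cite{GRW}. The idea of deriving the braiding
axioms from those of $\C$ is present in \cite{Mu} and \cite{DGNO}.
\end{remark}

\section{Conclusion}\label{s:conclusion}
The proof made no use of the balancing or of duals of objects other than
$A$. Semisimplicity served only to define $\eps$ and to match our
definition of $\C_1$ with that of \cite{K2}. So Theorem~\ref{t:main} holds,
with the same proof, in any $\Cset$-linear abelian braided monoidal
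category whose tensor product is bilinear and right exact. One needs a
non-zero commutative algebra $A$ with $\Hom(\one,A)=\Cset\iota$, a faithful
action of $G$ on it, and a retraction $\eps$ of $\iota$ such that
\eqref{e:average} holds and $\eps\mu$ is non-degenerate. Apart from the
superalgebras treated there, this is essentially the generality of
\cite{Mc}.

\end{document}
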